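% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoBlackBoxes
\NoRunningHeads
\define\C{{\Bbb C}}
\define\Ch{\widehat{\Bbb C}}
\define\dee{\partial}
\define\dbar{\bar\partial}
\redefine\O{\Omega}
\redefine\phi{\varphi}

\topmatter
\title Rationality and finite complexity of the Bergman kernel of an arbitrary plane domain \endtitle
\keywords Bergman kernel, Szeg\H o kernel, Green's function, Schottky double \endkeywords
\abstract
Let $K(z,w)$ be the Bergman kernel of a plane domain whose complement is not polar. Nothing else is assumed about the domain. We prove that if $K(z,a)$ is algebraic in $z$ for one point $a$, then the domain is finitely connected apart from a polar set. If $K(z,a)$ is rational, the connectivity is at most the number of poles of $K(z,a)\,dz$. If $K(z,a)$ and $K(z,b)$ are rational for two distinct points, then the domain is simply connected apart from a polar set and its Riemann map is rational. The bound on the connectivity is attained in every conformal class, so two points cannot be reduced to one. We also prove a converse to Bell's formula for the Bergman kernel in terms of functions of one variable: a single algebraic differential relation between $K(z,a)$ and $K(z,b)$ characterizes finite connectivity, again up to polar sets.
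\endabstract
\endtopmatter
\document

\subhead 1. Introduction \endsubhead
A simple formula for the Bergman kernel of a plane domain is a strong restriction on the domain. In this paper we find out how strong it is when nothing is assumed about the boundary and only one or two of the functions $K(\cdot,a)$ are examined.

Suppose first that $\O$ is finitely connected and that no boundary component is a point. Bell \cite{4} showed that the Bergman kernel $K(z,w)$ and the Szeg\H o kernel $S(z,w)$ are built from finitely many functions of one variable. He also showed that $K$ is rational only if $\O$ is simply connected with a rational Riemann map, and he proved a similar theorem for $S$ on smooth domains. In \cite{5,6} he reduced the number of functions to three, and proved that $K$ is algebraic exactly when some proper holomorphic map of $\O$ onto the unit disc is algebraic. All of these theorems take finite connectivity as a hypothesis, and the rationality theorems use $K(\cdot,a)$ for all $a$ in an open set. For arbitrary domains, the closest result we know is that of Dong and Treuer \cite{7}: if $K(\cdot,a)$ is a non-zero constant, then $\O$ is a disc minus a polar set.

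Now let $\O\subset\C$ be any domain whose complement is not polar. (If the complement is polar, then $K\equiv0$.) The kernel cannot detect polar sets, so we make the following definition. We call $\O$ {\it essentially $n$-connected\/} if $\O=D-P$, where $D$ is an $n$-connected domain in the Riemann sphere $\Ch$, no boundary component of $D$ is a point, and $P$ is a relatively closed polar subset of $D$.

In \S4 we prove that $\O$ is essentially finitely connected as soon as $K(\cdot,a)$ is algebraic for {\it one\/} point $a$ (Theorem~4.2). In \S5 we prove that if $K(\cdot,a)$ is rational, then every component of $\Ch-D$ contains a pole of $K(z,a)\,dz$ (Theorem~5.1).

In \S6 we prove that if $K(\cdot,a)$ and $K(\cdot,b)$ are rational for {\it two\/} distinct points, then $D$ is simply connected and has a rational Riemann map (Theorem~6.1). This is Bell's rationality theorem with no hypothesis on the domain and with two points in place of an open set. Two points also suffice for his theorem on algebraic kernels and, on finitely connected domains, for the Szeg\H o kernel. In \S7 we show that these results are optimal. Every $n$-connected domain with analytic boundary has conformal images, arbitrarily near itself, for which $K(z,a)\,dz$ is rational with exactly $n$ distinct poles.

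In \S8 we turn to the finite complexity of the kernel. Fix any two distinct points $a$ and $b$, and let $h=K(\cdot,b)/K(\cdot,a)$. We prove that $\O$ is essentially finitely connected if and only if $h$ and $h'/K(\cdot,a)$ are algebraically dependent (Theorem~8.1). It follows that Bell's formula for $K$ in terms of one function and its derivative holds on no other domains. We do not settle whether the same is true of formulas involving finitely many functions that satisfy no algebraic relation.

The simply connected case shows why the number two appears. If $f$ is the Riemann map with $f(a)=0$ and $f'(a)>0$, then
$$K(z,a)=\frac{f'(a)}{\pi}f'(z)\qquad\text{and}\qquad
\frac{h'(z)}{h(z)K(z,a)}=\frac{c}{1-\overline{f(b)}f(z)},$$
where $c\ne0$ is a constant. One kernel function gives only $f'$, which may be rational when $f$ is not, as happens for $f(z)=\log(1+z)$. A second kernel function recovers $f$ by rational operations and one differentiation. We shall see that the same operations recover every meromorphic function on the double of a multiply connected domain. Most of the work lies in showing that an arbitrary domain satisfying our hypotheses has a compact double at all.

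\subhead 2. The Green's function and its derivative \endsubhead
We begin with some background. Let $X$ be a Riemann surface with a Green's function $G(z,w)>0$, having singularity $-\ln|z-w|$. A domain in a compact Riemann surface has one exactly when its complement is not polar. We use the following standard facts (see \cite{13}). A closed polar set does not disconnect a domain, does not change its Green's function, and is removable for bounded holomorphic functions. The irregular boundary points of a domain form a polar set. A boundary point that lies on a non-degenerate continuum in the complement is regular.

Exhaust $X$ by relatively compact domains $X_n$ with analytic boundaries. Their Green's functions $G_n$ increase to $G$, and their Bergman kernels $K_n$ converge locally uniformly to $K$. Hence the classical identity $K=-(2/\pi)\,\dee^2G/\dee z\dee\bar w$ holds on $X$. If $\mu_n$ is harmonic measure on the boundary $bX_n$ with respect to $z_0\ne a$, then
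$$\int_{bX_n}G(\cdot,a)\,d\mu_n=G(z_0,a)-G_n(z_0,a)\to0.\tag2.1$$

Fix $a\in X$, a local coordinate at $a$, and a small closed disc $V$ about $a$. Define
$$u_a(z)=-\frac2\pi\frac{\dee G}{\dee\bar w}(z,a),\qquad
\omega_a=\dee u_a=K(z,a)\,dz.$$
Then $u_a$ is harmonic on $X-\{a\}$ with principal part $-1/(\pi(\bar z-\bar a))$. Harnack's inequality, applied to $G(z,\cdot)$ on $V$, and the maximum principle give
$$|u_a(z)|\le C\,G(z,a)\le M\qquad\text{for }z\in X-V.\tag2.2$$
The corresponding functions $u_{a,n}$ on $X_n$ satisfy the same bound. Harnack's inequality also shows that $G(\cdot,b)\le C\,G(\cdot,a)$ outside a compact set, for any fixed $b$.

We write $|\omega|^2$ for the area form of a differential $\omega$. The integrals of $|\dee u_{a,n}|^2$ over $X_n$ equal $K_n(a,a)$, so they are bounded. By Stokes' theorem, the integrals of $|\dee u_{a,n}|^2$ and $|\dbar u_{a,n}|^2$ over $X_n-V$ differ by a bounded integral over $bV$. Therefore
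$$\int_X|\omega_a|^2<\infty\qquad\text{and}\qquad
\int_{X-V}|\dbar u_a|^2<\infty.\tag2.3$$

Suppose that $X$ lies in a compact surface $\Cal R$, and extend $u_a$ and $\omega_a$ by zero outside $X$. Then
$$\dee u_a=\omega_a\quad\text{in the sense of distributions on }\Cal R-\{a\}.\tag2.4$$
Indeed, this holds for $X_n$ because $u_{a,n}$ vanishes on $bX_n$. In the limit, $u_{a,n}\to u_a$ pointwise and boundedly off $V$, while $\omega_{a,n}\to\omega_a$ weakly in $L^2$.

\proclaim{Lemma 2.1}
If $a\ne b$, then $\omega_a$ and $\omega_b$ are linearly independent.
\endproclaim

\demo{Proof}
Suppose that $v=c_1u_a+c_2u_b$ has $\dee v=0$. Then $\bar v$ is meromorphic, with at most simple poles at $a$ and $b$. The function $s=\ln|v|-G(\cdot,a)-G(\cdot,b)$ is subharmonic on $X$, and $s\le C+\ln G(\cdot,a)$ outside a compact set. By (2.1) and Jensen's inequality, its means over $bX_n$ tend to $-\infty$. Hence $v\equiv0$, and the principal parts show that $c_1=c_2=0$.
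\enddemo

By a {\it finite Riemann surface\/} we mean the interior $D$ of a compact bordered surface with non-empty border. Let $\widehat D$ be its double and $J$ the antiholomorphic involution of $\widehat D$. On such a surface $u_a$ extends to $\widehat D$ by the rule $u_a\circ J=-u_a$. Thus {\it $\omega_a$ extends to a meromorphic differential on $\widehat D$ whose only pole is a double pole at $J(a)$.}

If $D$ is planar, the same is true of $S(z,a)^2dz$. Along the border this differential is the conjugate of $-L(z,a)^2dz$, where the Garabedian kernel $L(z,a)$ has only a simple pole at $a$ (see \cite{3}). As in \cite{5}, the Szeg\H o kernel of a non-smooth finitely connected domain is defined by conformal transplantation.

\proclaim{Lemma 2.2}
Suppose a plane domain $\O$ is conformally equivalent to $D_1-P$, where $D_1$ is a finite Riemann surface and $P$ is a relatively closed polar set. Then $\O$ is essentially finitely connected.
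\endproclaim

\demo{Proof}
Near each point of $P$, the conformal map $\psi:D_1-P\to\O$ omits an open set, so it extends meromorphically across $P$. The extension is an open map that is one-to-one on a dense open set, so it is one-to-one. Take $D=\psi(D_1)$.
\enddemo

\subhead 3. A primitive pair for the double \endsubhead
Two meromorphic functions on a compact Riemann surface form a {\it primitive pair\/} if they generate its field of meromorphic functions. A differential with only one double pole gives a simple way to produce such a pair.

\proclaim{Lemma 3.1}
Let $\eta$ be a meromorphic differential on a compact Riemann surface $Y$ whose only pole is a double pole. Let $\omega$ be a meromorphic differential that is not a constant multiple of $\eta$. Then $h=\omega/\eta$ and $j=dh/\eta$ form a primitive pair for $Y$.
\endproclaim

\demo{Proof}
The subfield $\C(h,j)$ corresponds to a branched covering $p:Y\to Y'$. Since $\eta=dh/j$, we have $\eta=p^*\alpha$ for a meromorphic differential $\alpha$ on $Y'$, and $\alpha$ must have a pole. A point of multiplicity $e$ over a pole of order $m$ is a pole of $\eta$ of order $e(m-1)+1$. Hence the pole of $\alpha$ has only one preimage, and $e(m-1)=1$. The degree of $p$ is therefore $e=1$.
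\enddemo

Bell \cite{6, Theorem~2.3} proved that, on a finitely connected domain, the quotient $K(z,w)/(K(z,a)\overline{K(w,a)})$ is a rational function of any primitive pair for the double, evaluated at $z$, and of its conjugate, evaluated at $w$. The pairs made from kernel functions in \cite{5,6} require generic base points. Lemma~3.1 gives a pair with no exceptions.

\proclaim{Theorem 3.2}
Suppose $D$ is a finitely connected plane domain such that no boundary component is a point, and let $a\ne b$ be any points of $D$. Then $h=K(\cdot,b)/K(\cdot,a)$ and $j=h'/K(\cdot,a)$ form a primitive pair for $\widehat D$. Consequently, there is a rational function $R$ such that
$$K(z,w)=K(z,a)\overline{K(w,a)}\,
R\bigl(h(z),j(z),\overline{h(w)},\overline{j(w)}\bigr).$$
\endproclaim

A second consequence of Lemma~3.1 will be used to rule out Cantor sets in the boundary.

\proclaim{Lemma 3.3}
Let $D$ be a compact or a finite Riemann surface. Suppose $u$ is harmonic on $D-\{a\}$ with principal part $-1/(\pi(\bar z-\bar a))$, that $u$ tends to zero at the border if there is one, and that $\dee u\not\equiv0$. Then the zeroes of $u$ in $D$ are isolated.
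\endproclaim

\demo{Proof}
Let $Y=D$ if $D$ is compact. Otherwise let $Y=\widehat D$ and extend $u$ by $u\circ J=-u$. The only pole of $\eta=\dee\bar u$ on $Y$ is a double pole at $a$, and $\omega=\dee u$ is regular at $a$. By Lemma~3.1, $h=\omega/\eta$ and $j=dh/\eta$ form a primitive pair.

If the zeroes of the real analytic function $u$ are not isolated, then $u$ vanishes on an analytic arc in $D$. Let $\sigma$ be the local antiholomorphic reflection in this arc. Then $u\circ\sigma=-u$, and so
$$\sigma^*\eta=-\bar\omega,\qquad\sigma^*\omega=-\bar\eta.\tag3.1$$
It follows that $h\circ\sigma$ and $j\circ\sigma$ are the conjugates of $1/h$ and $-d(1/h)/\omega$, which are meromorphic on all of $Y$. Since $(h,j)$ is a primitive pair, $\sigma$ extends to an antiholomorphic map of $Y$ onto itself, and (3.1) determines this map.

If $D$ is compact, then $\omega$ has no pole while $\sigma^*\eta$ has one, contrary to (3.1). If $Y=\widehat D$, then $J$ also satisfies (3.1), so $\sigma=J$. This is impossible because $J$ fixes no point of $D$.
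\enddemo

\subhead 4. Domains with one algebraic kernel function \endsubhead
We now prove the regularity theorem on which the later sections depend.

\proclaim{Theorem 4.1}
Let $X$ be a domain with non-polar complement in a compact Riemann surface $\Cal R$. Suppose that, for one point $a\in X$, the differential $\omega_a$ agrees on $X$ with a meromorphic differential $\alpha$ on $\Cal R$. Let $D$ be the interior of $\overline X$. Then $D-X$ is polar, $D$ is a finite Riemann surface, $bD$ is a finite graph made of real analytic arcs, and $\alpha$ has no pole in $\overline D$.
\endproclaim

The hypothesis is a weighted quadrature identity; see \cite{9,10} for recent work on related identities. Near a point where $\alpha$ is finite and non-zero, it provides a local Schwarz function, and Sakai's theorem \cite{14} describes the boundary there. We must also prevent infinitely many holes from accumulating at a zero or pole of $\alpha$, so we give a direct argument. The use of the valence of the function $F$ in Step~3 is taken from Sakai. The symmetrization in that step is a case of the reflection principle for analytic curves of Shiffman \cite{15} and Alexander \cite{1}.

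\demo{Proof}
Add to $X$ every point near which $\Cal R-X$ is polar. The added set is polar, and neither $G$ nor $\overline X$ changes. We may therefore assume that every neighborhood of a point of $bX$ meets $bX$ in a non-polar set. In particular, $bX$ has no isolated points and the regular points are dense in it. Write $u=u_a$, extended by zero. By Lemma~2.1, $\alpha\not\equiv0$.

{\it Step 1: $u$ is continuous away from $a$ and the poles of $\alpha$.} There $\dee u$ is locally bounded by (2.4). Hence $u$ is locally the conjugate of the sum of a holomorphic function and the Cauchy transform of a bounded function, and so it agrees almost everywhere with a continuous function. This function equals $u$ off $bX$. It vanishes at the regular points of $bX$ by (2.2), and hence on $bX$. So it equals $u$ everywhere.

{\it Step 2: $\alpha$ has no pole in $\overline X$.} Suppose $\zeta\in bX$ is a pole. Let $U$ be a closed disc about $\zeta$ that misses $V$ and contains no other zero or pole of $\alpha$. In the flat metric $|\alpha|$, the point $\zeta$ is infinitely far away. We may thus pick $t_0\in X\cap U$ whose distance to $bU$ exceeds $r=M+1$, with $M$ as in (2.2). The inverse of $\int_{t_0}\alpha$ continues to a holomorphic map $\phi$ of $\{|x|\le r\}$ into $U-\{\zeta\}$, with $\phi(0)=t_0$ and $\phi^*\alpha=dx$. The continuous function
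$$E(x)=|x|^2-x\,\overline{u(\phi(x))}$$
is holomorphic on $O=\{|x|<r:\phi(x)\in X\}$. At a boundary point of $O$, either $\phi(x)\notin X$ and $E(x)=|x|^2>0$, or $|x|=r$ and $\text{Re}\,E(x)\ge r^2-rM>0$. Since $0\in O$ and $E(0)=0$, this contradicts the minimum principle.

{\it Step 3: near each $\zeta\in bX$, the set $bX$ lies in the zero set of a non-zero real analytic function.} Choose a coordinate $t$ centered at $\zeta$ such that $\alpha=d(t^N)$ with $N\ge1$. On a small disc about $0$, define
$$x=t^N,\qquad y=\bar t^{\,N}-\bar u,\qquad F=xy.$$
These functions are continuous on the disc and holomorphic in $X$. Off $X$ we have $y=\bar x$ and $F=|t|^{2N}$.

If $F$ vanished identically on a component of the part of $X$ in the disc, then $0$ would be the only boundary point of that component in the disc, and so an isolated point of $bX$. Hence $F$ has only countably many zeroes, and we may choose a small $\delta$ such that $\epsilon=\min_{|t|=\delta}|F|$ is positive. Let
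$$\Delta=\{|\lambda|<\epsilon\},\qquad
X'=\{t\in X:|t|<\delta,\ |F(t)|<\epsilon\}.$$
The set $X'$ is not empty, because $F(0)=0$. Every component of $X\cap\{|t|<\delta\}$ reaches the circle $|t|=\delta$, so $F$ is nowhere locally constant on $X'$. The map $F:X'\to\Delta$ is proper over the slit disc $\Delta-[0,\epsilon)$, and therefore has a constant finite valence $\nu$ there. Since it is open, it takes every value in $\Delta$ at most $\nu$ times, counting multiplicity.

For a function $f$ on $X'$, let $Tf(\lambda)$ be the sum of $f(t)$ over the solutions $t\in X'$ of $F(t)=\lambda$, counted with multiplicity. If $f$ is continuous on $\{|t|\le\delta\}$ and vanishes off $X$, then $Tf$ is continuous on $\Delta$. This is clear when the support of $f$ is a compact subset of $X$. The general case follows by uniform approximation, since $|Tf|\le\nu\max|f|$.

For $k\ge1$, the function
$$p_k(\lambda)=T(x^k)(\lambda)+\overline{T(y^k)(\bar\lambda)}$$
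is bounded and holomorphic on the slit disc. With $f=x^k-\bar y^k$, which vanishes off $X$, we have
$$p_k(\lambda)-p_k(\bar\lambda)=Tf(\lambda)-Tf(\bar\lambda).$$
The right side tends to zero as $\lambda$ approaches the slit. Apply Stokes' theorem on $\{|\text{Im}\,\lambda|>s\}$ and let $s\to0$. The boundary terms cancel in the limit, so $\dbar p_k=0$ on $\Delta$ in the sense of distributions. Thus $p_k$ extends holomorphically to $\Delta$.

The $p_k$ are the power sums of the roots of the monic polynomial
$$P(\lambda,Z)=\prod_{F(t)=\lambda}\bigl(Z-x(t)\bigr)
\prod_{F(t)=\bar\lambda}\bigl(Z-\overline{y(t)}\bigr).$$
By Newton's identities, its coefficients extend holomorphically to $\Delta$. We have $P(F(t),t^N)=0$ on a dense subset of $X'$. By continuity,
$$P(t^N\bar t^{\,N},t^N)=0\qquad\text{for }t\in bX\text{ near }0.$$
The left side is real analytic in $t$. It is not identically zero, because $P\not\equiv0$ and the map $(t,s)\mapsto(t^Ns^N,t^N)$ has rank two at generic points.

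{\it Step 4: conclusion.} Near $\zeta$, the zero set just found consists of $\zeta$ and finitely many analytic arcs issuing from it. These cut a small disc into sectors, each of which either lies in $X$ or misses $\overline X$. Thus $bX$ has zero area. Moreover, near $\zeta$ the set $bD$ is the closure of the union of those arcs that have $X$ on exactly one side. Hence $bD$ is a finite graph without isolated points, possibly empty.

The open set $D$ is connected because $X$ is dense in it. If $bD$ is empty, then $D=\Cal R$. Otherwise $D$ has finite topological type, and none of its ends is a puncture because every point of $bD$ is regular. So $D$ is then a finite Riemann surface.

Since $D-X$ has zero area, (2.4) gives $\dee u=\alpha$ on $D-\{a\}$. Hence $u$ is harmonic there. It vanishes on $bD$ and on $D-X$. By Lemma~3.3, $D-X$ is discrete, and so it is polar. Finally, $D\ne\Cal R$ because $\Cal R-X$ is not polar.
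\enddemo

Suppose now that $K(z,a)$ is an algebraic function of $z$ on a plane domain $\O$. The map $z\mapsto(z,K(z,a))$ sends $\O$ into an irreducible algebraic curve. It lifts to an embedding of $\O$ in the compact Riemann surface of that curve, on which $K(z,a)\,dz$ is meromorphic. Theorem~4.1 and Lemma~2.2 give the following result.

\proclaim{Theorem 4.2}
Suppose $\O\subset\C$ is a domain whose complement is not polar. If $K(z,a)$ is an algebraic function of $z$ for one point $a\in\O$, then $\O$ is essentially finitely connected.
\endproclaim

\subhead 5. The poles of a rational kernel function \endsubhead
When $K(\cdot,a)$ is rational, the number of holes can be read off from its poles.

\proclaim{Theorem 5.1}
Suppose $\O\subset\C$ is a domain whose complement is not polar, and that $K(z,a)$ is rational in $z$ for one point $a$. Write $\O=D-P$ as in \S1. Then every component of $\Ch-D$ contains a pole of the differential $K(z,a)\,dz$. In particular, the connectivity of $D$ is at most the number of distinct poles of this differential on $\Ch$.
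\endproclaim

The proof adapts Kneser's argument for the Rad\'o--Kneser--Choquet theorem (see \cite{8}) to a quotient of harmonic functions.

\demo{Proof}
Apply Theorem~4.1 with $\Cal R=\Ch$, and suppose that a component $H$ of $\Ch-D$ contains no pole. After a M\"obius transformation, we may assume that $H$ and $a$ lie in $\C$. The set $H$ is a connected finite union of closed faces of the graph $bD$, and its complement is connected.

Let $H_0$ be a component of the interior of $H$. Then $H_0$ is a Jordan domain, and each component of $H-\overline{H_0}$ is attached to $\overline{H_0}$ at exactly one point. Otherwise $H$ would contain a Jordan curve with edges of $bD$, and hence points of $D$, on both sides. Let $f$ map $H_0$ conformally onto the unit disc. Extend $f$ continuously to $H$ by making it constant on each attached piece. Then $f$ is holomorphic in the interior of $H$, and the inverse image under $f$ of any open half plane is connected.

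For a continuous function $g$ on $H$, let $\Phi_g$ be the continuous function on $\Ch$ that equals $g$ on $H$, vanishes on the other components of $\Ch-D$, and is harmonic on $D$. Suppose $g$ is a polynomial. Let $\tilde g$ be a smooth function equal to $g$ near $H$ and supported in a small neighborhood of $H$. Then
$$\Phi_g(w)=\tilde g(w)+\frac1{2\pi}\iint_D G(z,w)\,\Delta\tilde g(z)\,dA,$$
and therefore
$$\frac{\dee\Phi_g}{\dee\bar w}(a)
=-\iint u_a\,\frac{\dee^2\tilde g}{\dee z\dee\bar z}\,dA
=\iint K(z,a)\,\frac{\dee\tilde g}{\dee\bar z}\,dA=0.$$
The last equality holds because the rational function $K(z,a)$ has no pole on the support of $\tilde g$. By Mergelyan's theorem, the conclusion holds for $g=f$ as well as for $g=1$. Hence
$$W=\Phi_f/\Phi_1$$
satisfies $\dbar W(a)=0$, and its Jacobian at $a$ is non-negative. We shall reach a contradiction by showing that the Jacobian is negative throughout $D$.

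Suppose first that the Jacobian vanishes at some $z_0\in D$. Then $\ell\circ W$ has a critical point at $z_0$ for some non-zero real linear functional $\ell$. With $c=\ell(W(z_0))$, the function $\Psi=\ell\circ\Phi_f-c\,\Phi_1$ is harmonic and non-constant on $D$, and it vanishes at $z_0$ together with its gradient. The set $\{\Psi>0\}\cap H$ is connected. By the maximum principle, it meets the closure of each component of $\{\Psi>0\}\cap D$. Hence $\{\Psi>0\}$ is a connected open subset of $\Ch$, and so is $\{\Psi<0\}$. But at least four sectors of alternating sign meet at $z_0$. Joining two positive sectors within $\{\Psi>0\}$ gives a Jordan curve through $z_0$ that separates two negative sectors. This is impossible, so the Jacobian has constant sign on $D$.

To find the sign, take a point $\zeta$ of $bH_0$ near which $bD$ is a single regular analytic arc. Near $\zeta$, the function $W$ is smooth up to the boundary and equals $f$ on the boundary. The function $\Phi_1-\text{Re}\,(\overline{f(\zeta)}\Phi_f)$ is positive and harmonic on $D$, and it vanishes at $\zeta$. By the Hopf lemma, $dW(\zeta)$ sends the normal pointing into $D$ to a vector pointing into the unit disc. The conformal map $f$ has the same tangential derivative, but it sends this normal to a vector pointing out of the disc. Hence $W$ reverses orientation near $\zeta$, and the proof is finished.
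\enddemo

If $K(\cdot,a)$ is a polynomial, the only pole is at infinity. Then $D$ is simply connected, and $K(\cdot,a)$ is a multiple of the derivative of a Riemann map. We obtain the following extension of the theorem of Dong and Treuer, which is the case of degree zero.

\proclaim{Corollary 5.2}
If $K(z,a)$ is a non-zero polynomial in $z$ for one point $a$, then $\O$ is essentially simply connected and $D$ has a polynomial Riemann map.
\endproclaim

\subhead 6. Characterization of domains with two rational kernel functions \endsubhead
As in \cite{4,5}, we call $K(z,w)$ rational or algebraic if it is so as a function of $z$ and $\bar w$.

\proclaim{Theorem 6.1}
Suppose $\O\subset\C$ is a domain whose complement is not polar, and let $a\ne b$ be points of $\O$. The following are equivalent.
\roster
\item $K(z,a)$ and $K(z,b)$ are rational functions of $z$.
\item $\O=D-P$, where $P$ is a relatively closed polar set and $D\subset\Ch$ is mapped one-to-one onto the unit disc by a rational function.
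\item $K(z,w)$ is rational.
\endroster
Similarly, $K(z,a)$ and $K(z,b)$ are both algebraic if and only if $K(z,w)$ is algebraic. This happens if and only if $\O=D-P$ is essentially finitely connected and $D$ has an algebraic proper holomorphic map onto the unit disc.
\endproclaim

\demo{Proof}
Assume (1). By Theorem~4.2, $\O=D-P$ with $D$ finitely connected, and the two domains have the same kernel. The primitive pair in Theorem~3.2 consists of rational functions of $z$. Hence every meromorphic function on $\widehat D$ restricts to a rational function on $D$, and the function field of $\widehat D$ embeds in $\C(z)$. By L\"uroth's theorem, $\widehat D$ has genus zero, so $D$ is simply connected. Its Riemann map $f$ extends to $\widehat D$ and is therefore rational. This proves (2). The formula
$$K(z,w)=\frac{f'(z)\overline{f'(w)}}{\pi(1-f(z)\overline{f(w)})^2}$$
shows that (2) implies (3), and (3) clearly implies (1).

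If the two kernel functions are only algebraic, Theorem~4.2 still applies and the primitive pair is algebraic. Theorem~3.2 shows that $K(z,w)$ is algebraic. An Ahlfors map of $D$ extends to $\widehat D$, so it is algebraic too. Conversely, an algebraic proper map makes $K(z,w)$ algebraic by Bell's theorem \cite{5}, and then so is each $K(\cdot,a)$.
\enddemo

If a non-zero multiple of the Green's function is the logarithm of a rational function of its four real variables, then differentiation shows that $K$ is rational. So Bell's theorem on Green's functions \cite{4, Theorem~6.3} also extends to arbitrary domains, with conclusion (2).

The same proof applies to the Szeg\H o kernel of a finitely connected domain.

\proclaim{Theorem 6.2}
Suppose $D\subset\C$ is finitely connected, no boundary component is a point, and $a\ne b$. Then $S(z,a)$ and $S(z,b)$ are both rational if and only if $D$ is simply connected and has a rational Riemann map $f$ such that $f'$ is the square of a rational function.
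\endproclaim

\demo{Proof}
The differentials $S(z,a)^2dz$ and $S(z,b)^2dz$ each have one double pole on $\widehat D$, at different points. If both are rational, Lemma~3.1 and L\"uroth's theorem show as above that $D$ is simply connected with a rational Riemann map $f$. The remaining assertions follow from the formula
$$S(z,w)=\frac{\sqrt{f'(z)}\ \overline{\sqrt{f'(w)}}}{2\pi(1-f(z)\overline{f(w)})}.$$
\enddemo

\subhead 7. Multiply connected domains with one rational kernel function \endsubhead
We next show that Theorems~5.1, 6.1 and 6.2 cannot be improved. The result is in the spirit of Gustafsson's approximation of domains by quadrature domains \cite{11}, and the last step of the proof is Moser's deformation argument \cite{12}.

\proclaim{Theorem 7.1}
Let $D$ be a bounded domain whose boundary consists of $n$ disjoint real analytic Jordan curves, and let $a\in D$. There are conformal maps $\phi$, defined near $\overline D$, fixing $a$, and arbitrarily close to the identity, such that the Bergman kernel of $\phi(D)$ has the following property: $K(z,a)\,dz$ is rational with exactly $n$ distinct poles on $\Ch$. There are also such maps for which instead the Szeg\H o kernel function $S(z,a)$ of $\phi(D)$ is rational.
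\endproclaim

\demo{Proof}
Let $s=K_D(\cdot,a)$ and $m=1$, or let $s=S_D(\cdot,a)$ and $m=2$. In either case $s$ extends holomorphically past $bD$. Thicken $D$ slightly to a smooth $n$-connected domain $U\supset\overline D$ such that $s$ is holomorphic near $\overline U$ and has no zero on $bU$. Pick points $b_1,\dots,b_{n-1}$, one in each hole of $\overline U$. Let $\Cal A$ be the Banach space of functions continuous on $\overline U$ and holomorphic on $U$. The space $\Cal A_0$ of rational functions with poles in $\{b_1,\dots,b_{n-1},\infty\}$ is dense in $\Cal A$.

Let $Z$ consist of $a$ and the zeroes of $s$ in $U$. Put $p(z)=\prod_{c\in Z}(z-c)^N$, where $N$ exceeds the order of every zero of $s^m$ in $U$. Write $s=q+pr_0$, with $q$ a polynomial and $r_0\in\Cal A$. Let $\gamma_1,\dots,\gamma_k$ be the following paths in $U$: one loop around each hole, and one arc from $a$ to each other point of $Z$. Define $\Pi:\Cal A\to\C^k$ by
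$$\Pi(r)=\left(\int_{\gamma_i}\bigl((q+pr)^m-s^m\bigr)\,dz\right)_{i=1}^k.$$
Then $\Pi(r_0)=0$, and the derivative of $\Pi$ at $r_0$ sends $\psi$ to the integrals of $ms^{m-1}p\,\psi\,dz$.

This derivative is onto. Indeed, any prescribed integrals are attained by a function of the form $\sum c_i/(z-b_i)$ plus a polynomial. By Hermite interpolation, we may subtract the derivative of a polynomial vanishing on $Z$ so that the difference is divisible by $s^{m-1}p$. This does not change the integrals.

Choose $\psi_1,\dots,\psi_k\in\Cal A_0$ whose images under the derivative form a basis of $\C^k$. By the implicit function theorem, every $r\in\Cal A_0$ close to $r_0$ can be corrected by a small combination of the $\psi_i$ so that $\Pi(r)=0$. We obtain functions $\rho=q+pr\in\Cal A_0$, arbitrarily close to $s$, such that
$$\rho^m-s^m=E',$$
where $E$ is single valued on $U$ and vanishes on $Z$. Since $p$ divides $E'$, both $E/s^m$ and $E'/s^m$ are holomorphic on $U$. They are uniformly small by the maximum principle.

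For $0\le\tau\le1$, put $s_\tau=s^m+\tau E'$. The vector field $v_\tau=-E/s_\tau$ is holomorphic and small on $U$, and it vanishes at $a$. Its flow $\phi_\tau$ exists near $\overline D$ up to time one, and it is one-to-one and close to the identity. Furthermore,
$$\frac{d}{d\tau}\,\phi_\tau^*(s_\tau\,dz)=\phi_\tau^*\bigl(dE+d(s_\tau v_\tau)\bigr)=0.$$
Hence $\phi=\phi_1$ satisfies $(\rho\circ\phi)^m\phi'=s^m$. The transformation formulas for the kernels now show that the kernel function of $\phi(D)$ at $a$ is a constant multiple of $\rho$. The differential $\rho\,dz$ has at most $n$ distinct poles. In the Bergman case it has exactly $n$, by Theorem~5.1.
\enddemo

\subhead 8. Finite complexity implies finite connectivity \endsubhead
The hypotheses considered so far depend on the way the domain sits in the plane. We close with a conformally invariant converse to Theorem~3.2.

\proclaim{Theorem 8.1}
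Let $X$ be a Riemann surface with a Green's function, and let $a\ne b$ be points of $X$. The functions $h=\omega_b/\omega_a$ and $j=dh/\omega_a$ are algebraically dependent if and only if $X$ is conformally equivalent to a finite Riemann surface minus a relatively closed polar set. For a plane domain, this means that the domain is essentially finitely connected.
\endproclaim

The proof reaches the unknown boundary of $X$ along Brownian paths. We use the conformal invariance of Brownian motion, its recurrence on a compact surface, and the fact that it does not hit points (see \cite{2} for the planar theory).

\demo{Proof}
The condition on $X$ is sufficient because $h$ and $j$ then extend to the double. The last sentence of the theorem follows from Lemma~2.2.

Conversely, suppose that $Q(h,j)\equiv0$ with $Q$ irreducible. Let $\Cal R$ be the compact Riemann surface of the curve $Q=0$, with coordinate functions $h_0$ and $j_0$. Since $h$ is not constant by Lemma~2.1, the pair $(h,j)$ lifts to a non-constant holomorphic map $g:X\to\Cal R$. With $\alpha=dh_0/j_0$ and $\beta=h_0\alpha$, we have
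$$\omega_a=g^*\alpha,\qquad\omega_b=g^*\beta.$$
By Theorem~4.1, it is enough to prove that $g$ is one-to-one. Let $\Sigma$ be the finite set of zeroes and poles of $\alpha$ and $\beta$.

{\it Step 1: boundary values of $g$.} Give $X$ and $\Cal R$ smooth conformal metrics. Let $B_t$ be Brownian motion on $X$, with lifetime $\tau$, started at any $z_0\ne a$ such that $g(z_0)\notin\Sigma$. The positive local martingale $G(B_t,a)$ converges almost surely as $t\to\tau$. Its limit is zero by (2.1) and Fatou's lemma.

The process $g(B_t)$ is a time change of a Brownian motion $B'_s$ on $\Cal R$, run up to some time $T\le\infty$. In terms of pointwise norms,
$$\int_0^T\|\alpha\|^2(B'_s)\,ds=\int_0^\tau\|\omega_a\|^2(B_t)\,dt.$$
The expectation of the right side is a constant times $\int_XG(\cdot,z_0)|\omega_a|^2$, which is finite by (2.3). By recurrence, the integral of $\|\alpha\|^2(B'_s)$ over $[0,\infty)$ is almost surely infinite. Hence $T<\infty$, and $g(B_t)$ converges almost surely to a point of $\Cal R-\Sigma$.

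{\it Step 2: the reflected map.} We construct an antiholomorphic map $\tilde g:X\to\Cal R$ such that $\tilde g^*\alpha=-\dbar u_a$, and such that $\tilde g(B_t)$ and $g(B_t)$ almost surely have the same limit.

Cover $\Cal R-\Sigma$ by countably many discs $\Delta=\{|x|<r\}$. Here $x$ is a coordinate near a larger closed disc $\{|x|\le2r\}$ that misses $\Sigma$, and on that disc $\alpha=dx$ and $\beta=d\psi(x)$. For each $\Delta$, choose $\delta>0$ so small that $\{G(\cdot,a)<\delta\}$ misses fixed discs about $a$ and $b$, and that $|u_a|<r$ on this set. Consider the components $W$ of the open sets
$$\{z\in X:g(z)\in\Delta,\ G(z,a)<\delta\}.$$
There are countably many of them. By Step~1, almost every path stays in one of them from some rational time on. The probability $p_W(z)$ that a path started at $z\in W$ never leaves $W$ is a non-negative harmonic function on $W$. By the Markov property, almost every path ends in a component for which $p_W>0$.

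Fix such a component $W$. On it, both
$$k=x\circ g-u_a\qquad\text{and}\qquad
E=u_b-\psi(x\circ g)+\psi(k)$$
are antiholomorphic, because $\dee u_a=g^*\alpha$ and $\dee u_b=g^*\beta$. By (2.2), $|E|\le C\,G(\cdot,a)$ on $W$. Apply the sub-mean value inequality to $\ln|E|$, stopping the path when it leaves $W\cap X_n$. This function is bounded above, and it tends to $-\infty$ along a set of paths of probability $p_W>0$. Letting $n\to\infty$, we find that $E\equiv0$ on $W$.

Regard $k$ as a map of $W$ into $\Cal R$. We have shown that
$$k^*\alpha=-\dbar u_a,\qquad k^*\beta=-\dbar u_b.$$
In particular, $k$ is not constant. The functions $\tilde h=\dbar u_b/\dbar u_a$ and $\tilde\jmath=-d\tilde h/\dbar u_a$ are conjugates of meromorphic functions on all of $X$, and on $W$ they equal $h_0\circ k$ and $j_0\circ k$. Hence $Q(\tilde h,\tilde\jmath)\equiv0$ on $X$, and this pair lifts to an antiholomorphic map $\tilde g:X\to\Cal R$ with $\tilde g^*\alpha=-\dbar u_a$. The map $\tilde g$ does not depend on $W$, and it equals $k$ on every $W$ with $p_W>0$. Since $u_a(B_t)\to0$, the limits of $\tilde g(B_t)$ and $g(B_t)$ agree.

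{\it Step 3: the total valence is constant.} Let $N(y)$ and $\widetilde N(y)$ be the numbers of preimages of $y$ under $g$ and $\tilde g$. By (2.3), both are locally integrable on $\Cal R-\Sigma$. Let $\chi_1$ and $\chi_2$ be smooth real functions with compact support in one of the discs $\Delta$. By (2.3) again, $\chi_i\circ g$ and $\chi_i\circ\tilde g$ have finite Dirichlet integrals. Their difference $f_i$ is bounded, and it tends to zero along almost every path.

The harmonic functions on $X_n$ with boundary values $f_i$ are therefore uniformly bounded and tend to zero. Subtract them from $f_i$ and extend the result by zero. This gives compactly supported Lipschitz functions $f_{i,n}$ that converge to $f_i$. Their Dirichlet integrals are bounded by that of $f_i$, so $df_{i,n}\to df_i$ weakly in $L^2$. By Stokes' theorem, it follows that $\int_Xdf_i\wedge\theta=0$ for every smooth closed square integrable one-form $\theta$. Hence
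$$\multline
\int_Xg^*(d\chi_1\wedge d\chi_2)-\int_X\tilde g^*(d\chi_1\wedge d\chi_2)\\
=\int_Xdf_1\wedge d(\chi_2\circ g)+\int_Xd(\chi_1\circ\tilde g)\wedge df_2=0.
\endmultline$$
Since $\tilde g$ reverses orientation, this says that
$$\int_{\Cal R}(N+\widetilde N)\,d\chi_1\wedge d\chi_2=0.$$
Take $\chi_2$ equal to $\text{Re}\,x$ or $\text{Im}\,x$ on the support of $\chi_1$. We see that the distributional gradient of $N+\widetilde N$ vanishes. Thus $N+\widetilde N$ equals a positive integer $\nu$ almost everywhere on the connected surface $\Cal R-\Sigma$.

{\it Step 4: $\nu=1$.} The differential $\tilde g^*\alpha=-\dbar u_a$ has a double pole at $a$. The count in the proof of Lemma~3.1 shows that $\alpha$ has a pole at $\tilde g(a)$ and that $\tilde g$ is one-to-one on $V$, if $V$ is small. Almost every point of $\tilde g(V)$ then has a total of $\nu-1$ preimages under $g$ and under the restriction of $\tilde g$ to $X-V$. Therefore
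$$(\nu-1)\int_{\tilde g(V)}|\alpha|^2\le\int_X|\omega_a|^2+\int_{X-V}|\dbar u_a|^2<\infty.$$
The integral on the left is infinite, so $\nu=1$. Thus $N\le1$ almost everywhere. Since $g$ is an open map, it is one-to-one, and the proof is finished.
\enddemo

On a finitely connected domain, Bell's formula \cite{6, Theorem~2.1} expresses the quotient $K(z,w)/(f'(z)\overline{f'(w)})$ rationally in terms of two Ahlfors maps, one of which is $f$. The other is an algebraic function of $f$, so the quotient is an algebraic function of $f(z)$ and $\overline{f(w)}$. We can now say exactly which domains have a formula of this kind.

\proclaim{Corollary 8.2}
Suppose $\O\subset\C$ is a domain whose complement is not polar. Then $\O$ is essentially finitely connected if and only if there are a non-constant holomorphic function $f$ on $\O$ and a non-zero polynomial $Q$ such that
$$Q\left(\frac{K(z,w)}{f'(z)\overline{f'(w)}},\,f(z),\,\overline{f(w)}\right)\equiv0.$$
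\endproclaim

\demo{Proof}
We have just seen that an essentially finitely connected domain has such a relation. Conversely, choose distinct points $a$ and $b$ at which $f'\ne0$ and at which the polynomial $Q(\cdot,\cdot,\overline{f(w)})$ is not identically zero. Then $K(\cdot,a)/f'$ and $K(\cdot,b)/f'$ are algebraic over $\C(f)$. So are their quotient $h$, its derivative $dh/df$, and hence $j=h'/K(\cdot,a)$. Thus $h$ and $j$ are algebraically dependent, and Theorem~8.1 applies.
\enddemo

One algebraic relation is used in an essential way here, because it supplies the compact surface on which valences are counted. We do not know whether $\O$ must be essentially finitely connected when $K(z,w)$ is a rational combination of finitely many unrelated functions of $z$ and of $\bar w$.

\Refs

\ref\no1\by H. Alexander\paper Continuing 1-dimensional subvarieties\jour Math. Ann.\vol191\yr1971\pages143--144\endref

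\ref\no2\by R. F. Bass\book Probabilistic techniques in analysis\publ Springer\yr1995\endref

\ref\no3\by S. Bell\book The Cauchy transform, potential theory, and conformal mapping\publ CRC Press\yr1992\endref

\ref\no4\by S. Bell\paper Complexity of the classical kernel functions of potential theory\jour Indiana Univ. Math. J.\vol44\yr1995\pages1337--1369\finalinfo theorem numbers refer to arXiv:math/9309201\endref

\ref\no5\by S. Bell\paper Finitely generated function fields and complexity in potential theory in the plane\jour Duke Math. J.\vol98\yr1999\pages187--207\endref

\ref\no6\by S. Bell\paper Complexity in complex analysis\jour Adv. Math.\vol172\yr2002\pages15--52\finalinfo theorem numbers refer to arXiv:math/0201164\endref

\ref\no7\by R. X. Dong and J. Treuer\paper Rigidity theorem by the minimal point of the Bergman kernel\finalinfo arXiv:2001.01856\endref

\ref\no8\by P. Duren\book Harmonic mappings in the plane\publ Cambridge Univ. Press\yr2004\endref

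\ref\no9\by A. Graven\paper Analysis of log-weighted quadrature domains\finalinfo arXiv:2604.10394\endref

\ref\no10\by A. Graven and N. Makarov\paper Quadrature domains and the Faber transform\finalinfo arXiv:2509.03777\endref

\ref\no11\by B. Gustafsson\paper Quadrature identities and the Schottky double\jour Acta Appl. Math.\vol1\yr1983\pages209--240\endref

\ref\no12\by J. Moser\paper On the volume elements on a manifold\jour Trans. Amer. Math. Soc.\vol120\yr1965\pages286--294\endref

\ref\no13\by T. Ransford\book Potential theory in the complex plane\publ Cambridge Univ. Press\yr1995\endref

\ref\no14\by M. Sakai\paper Regularity of a boundary having a Schwarz function\jour Acta Math.\vol166\yr1991\pages263--297\endref

\ref\no15\by B. Shiffman\paper On the continuation of analytic curves\jour Math. Ann.\vol184\yr1970\pages268--274\endref

\endRefs
\enddocument
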